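\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\what}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The NLS equation on the quarter-plane and on sectors]{The Sharp Sobolev Range for the Nonlinear Schr\"odinger Equation\\ on the Quarter-Plane and on Planar Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear Schr\"odinger equation with power nonlinearity and nonzero Dirichlet data on the quarter-plane is shown to be locally well-posed in $H^s$ for all $0\le s<7$, under explicit compatibility conditions. It was previously known to be well-posed for $0\le s<\frac12$. The bound $7$ is sharp for the cubic equation: at that exponent a nonlocal obstruction appears at the corner, even for smooth data that are compatible to all orders. For $s\le2$, every subcritical or critical power is allowed, with no smallness assumption. The boundary data need not vanish at the corner, and they must agree there only when $s\ge1$. On a sector of any other opening $\omega\ne\pi$, well-posedness holds for $0\le s<1+\pi/\omega$, and this is sharp unless $\pi/\omega$ is an integer. The linear theory rests on a lifting of the boundary data whose error is absorbed by a smoothing estimate with a gain of half an angular derivative.
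\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation governs the modulation of wave trains in optics, fluids and plasmas, where the waves are often driven through a boundary. This work studies how a corner of the boundary affects well-posedness. Let $\Omega=\{re^{i\theta}:r>0,\ 0<\theta<\omega\}$ be the sector of opening $\omega\in(0,2\pi)$, $\omega\neq\pi$. Its boundary $\Gamma$ consists of the edges $\Gamma_1=\{\theta=0\}$ and $\Gamma_2=\{\theta=\omega\}$, both parametrized by $r$. The quarter-plane is the case $\omega=\frac\pi2$. We consider the initial-boundary value problem
\begin{equation}\label{nls}
\begin{aligned}
&iu_t+\Delta u=f(u):=\lambda|u|^{\alpha-1}u,\quad x\in\Omega,\ t\in(0,T),\\
&u(x,0)=u_0(x)\in H^s(\Omega),\\
&u|_{\Gamma_j}=g_j(r,t)\in\X^s_+,\quad j=1,2,
\end{aligned}
\end{equation}
where $\lambda=\pm1$, $\alpha>1$ and $T\le1$. We write $g=(g_1,g_2)$.

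The Sobolev and Bessel potential spaces $H^s(\Omega)$ and $H^{s,p}(\Omega)$ are defined by restriction from $\R^2$, and $E$ denotes Stein's extension operator. The boundary data space $\X^s_+$ consists of the restrictions to $\R_+\times(0,1)$ of the functions in the space $\X^s$ with norm
\begin{equation}\label{xs}
\no{G}_{\X^s}^2=\iint_{\R^2}\Lambda_s(\xi,\tau)|\what G(\xi,\tau)|^2d\xi d\tau,\qquad \Lambda_s=(1+|\tau+\xi^2|)^{\frac12}(1+\xi^2+|\tau|)^s.
\end{equation}
Thus $\X^s$ is the intersection $X^{s,\frac14}\cap X^{0,\frac{2s+1}4}$ of two Bourgain spaces. Locally in time, it is the natural space for the traces on a line of free Schr\"odinger waves with $H^s(\R^2)$ data \cite{a,hm,rsz}.

On the half-line, the NLS equation with nonzero Dirichlet data was treated by Holmer \cite{h}, by Fokas, Himonas and Mantzavinos \cite{fhm}, and by Bona, Sun and Zhang \cite{bsz}. The half-plane and the half-space were studied by Ran, Sun and Zhang \cite{rsz}, Audiard \cite{a}, Himonas and Mantzavinos \cite{hm}, and Himonas and Yan \cite{hy}. Recently, Fan, Li and Liu \cite{fll} obtained local solutions on the half-space for $0\le s<\frac52$ and subcritical $\alpha\geq\lceil s\rceil$, as well as global results. For domains with corners and \emph{zero} boundary data, Strichartz estimates are due to Ford \cite{f}, whose result on cones covers sectors, and to Baskin, Marzuola and Wunsch \cite{bmw} for exteriors of polygons.

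The closest earlier work is that of Mantzavinos and \"Ozsar{\i} \cite{mo}, which to our knowledge is the only one that combines a corner with nonzero data. Using the unified transform, they proved local well-posedness on the quarter-plane for
\[
0\le s<\tfrac12,\qquad 2\le\alpha\le\tfrac{3-s}{1-s},
\]
with small initial data in the critical case $\alpha=\frac{3-s}{1-s}$. Their boundary norms are Bourgain norms of the extension of $g_j$ by zero to $r<0$. Their data therefore belong to $\X^s_+$, but for $s>0$ they must satisfy $g_1(0,t)=g_2(0,t)=0$ (see Lemma \ref{basic}). They also raised the question of treating other unbounded polygonal domains.

To state our results, we need a notion of solution and the compatibility conditions. Let $\Delta_D$ be the Dirichlet Laplacian, with domain $\D=\{\varphi\in H^1_0(\Omega):\Delta\varphi\in L^2(\Omega)\}$. Elements of $\D$ lie in $H^\rho(\Omega)$ for some $\rho>\frac32$ (Appendix \ref{ell-s}), so their outward normal derivatives $\p_{\mathbf n}\varphi$ lie in $L^2(\Gamma)$. For $F\in L^1_tL^2_x$, we write $u=S[u_0,g;F]$ if $u\in C_tL^2_x$, $u(0)=u_0$ and, as distributions in $t$,
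\begin{equation}\label{weak}
i\frac d{dt}\int_\Omega u\varphi+\int_\Omega u\Delta\varphi=\int_\Omega F\varphi+\int_\Gamma g\,\p_{\mathbf n}\varphi\qquad\text{for all }\varphi\in\D.
\end{equation}
A \emph{solution} of \eqref{nls} is a function
\begin{equation}\label{class}
u\in C([0,T];L^2(\Omega))\cap L^{a_*}((0,T);L^{2\alpha}(\Omega)),\qquad a_*=\max\Big\{\alpha,\frac{2\alpha(\alpha-1)}{\alpha+1}\Big\},
\end{equation}
such that $u=S[u_0,g;f(u)]$. The class \eqref{class} contains $C([0,T];H^s)$ when $s\ge1-\frac1\alpha$.

Define $f_j$ by the chain rule $\p_t^jf(u)=f_j(u,\p_tu,\dots,\p_t^ju)$. Set $\phi_0=u_0$ and $\phi_{j+1}=i\Delta\phi_j-if_j(\phi_0,\dots,\phi_j)$ for $2j+2\le s$. The conditions at the initial time are
\begin{gather}
\p_t^jg(\cdot,0)=\phi_j|_\Gamma\quad\text{for all }j\geq 0\text{ with }2j+\tfrac12<s,\label{I}\\
\int_0^1\big\|\p_t^jg(t)-(e^{it\Delta}E\phi_j)|_\Gamma\big\|_{L^2(\Gamma)}^2\frac{dt}t<\infty\quad\text{if }s=2j+\tfrac12.\label{I2}
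\end{gather}
Condition \eqref{I2} is a variant of the one in \cite{a}. For the corner, let $n_j=f(g_j)-i\p_tg_j-\p_r^2g_j$, which is the second normal derivative on $\Gamma_j$ dictated by the equation, and set
\[
\C_0=g_1-g_2,\qquad \C_1=\p_r^2g_1-n_2,\qquad \C_2=\p_r^2n_1-\p_r^2n_2.
\]
The corner conditions are
\begin{equation}\label{C}
\C_l(0,t)=0\ \text{ for a.e. }t,\ \text{ whenever }2l+1\le s,\qquad l\in\begin{cases}\{0,1,2\},&\omega=\frac\pi2,\\ \{0\},&\omega\ne\frac\pi2.\end{cases}
\end{equation}
The data are \emph{compatible} if \eqref{I}--\eqref{C} hold. We set $\no{(u_0,g)}_s=\no{u_0}_{H^s}+\no{g}_{\X^s_+}$. When $s=2j+\frac12$, the function in \eqref{I2} is also measured in $L^2(\frac{dt}t;L^2(\Gamma))$, both in the size of the data and in the distance between data. Finally, a pair $(q,p)$ is \emph{admissible} if $\frac1q+\frac1p=\frac12$ and $2\le p<\infty$, and
\[
s_*=7\ \text{ if }\omega=\tfrac\pi2,\qquad s_*=1+\tfrac\pi\omega\ \text{ otherwise}.
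\]

\begin{theorem}[Hadamard well-posedness]\label{main}
Let $0\le s<s_*$ and $\alpha>1$, and assume
\begin{equation}\label{alpha}
\alpha\le\tfrac{3-s}{1-s}\ \text{ if }s<1,\qquad \alpha\text{ is an odd integer or }\alpha>\max\{\tfrac s2,s-2\}\ \text{ if }s>2.
\end{equation}
Let $u_0\in H^s(\Omega)$ and $g_1,g_2\in\X^s_+$.
\begin{enumerate}
\item[(i)] If the data are compatible, there is $T>0$ such that \eqref{nls} has a unique solution, and
\[
u\in\bigcap_{0\le j\le s/2}C^j([0,T];H^{s-2j}(\Omega)).
\]
If $s<1$, then also $u\in L^q((0,T);H^{s,p}(\Omega))$ for every admissible pair with $sp<2$. Except in the critical case $\alpha=\frac{3-s}{1-s}$, the lifespan and these norms of $u$ are controlled by $\no{(u_0,g)}_s$.
\item[(ii)] The same $T$ serves for all nearby compatible data, and the data-to-solution map is continuous into these spaces. For $s<2$ it is locally Lipschitz if $\alpha\ge2$, and locally H\"older of order $\alpha-1$ if $\alpha<2$.
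\item[(iii)] Conversely, if \eqref{nls} has a solution in $C([0,T];H^s(\Omega))$, then \eqref{I} holds, and \eqref{C} holds on $(0,T)$.
\end{enumerate}
\end{theorem}

The upper bound on $s$ cannot be raised.

\begin{theorem}[Sharpness]\label{sharp}
Fix a nonzero $\varphi\in C_c^\infty(\Omega)$ with $\varphi\ge0$, and let $T\in(0,1]$. In each of the following cases, for all sufficiently small $\varepsilon>0$, problem \eqref{nls} has no solution in $C([0,T];H^{s_*}(\Omega))$.
\begin{enumerate}
\item[(a)] $\pi/\omega$ is not an integer, $\alpha$ satisfies \eqref{alpha} with $s=s_*$, $u_0=\varepsilon\varphi$ and $g=0$.
\item[(b)] $\omega=\frac\pi2$, $\alpha$ is an odd integer, $u_0=U_\varepsilon(0)|_\Omega+\varepsilon\varphi$ and $g=U_\varepsilon|_\Gamma$. Here $U_\varepsilon$ is the smooth solution of the NLS equation on $\R^2\times[0,1]$ with $U_\varepsilon(0)=\varepsilon e^{-|x|^2}$.
\end{enumerate}
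\end{theorem}

These data are $O(\varepsilon)$ in every Sobolev norm, and near $\Gamma$ they coincide with the data of a smooth solution. Hence no further local compatibility conditions can restore well-posedness at $s\ge s_*$. In particular, \emph{the cubic NLS equation on the quarter-plane is well-posed in $H^s$, $s\ge0$, under local compatibility conditions exactly when $s<7$}. The obstruction in (b) is nonlinear. An $H^7$ solution must satisfy an identity involving $\p_{x_1}\p_{x_2}u(0,t)$, a quantity which the data near the corner do not determine. Nonlocal corner conditions are known for linear elliptic equations with variable coefficients on a square; see \cite{hk}.

For $s<1$, condition \eqref{alpha} is the scaling condition of the initial value problem \cite{cw}. For $s>2$, it is the smoothness condition found for that problem by Pecher \cite{p} and by Uchizono and Wada \cite{uw}. The admissible pair used in \cite{mo} satisfies $sp<2$, so the solution has the regularity obtained there. We leave open the necessity of \eqref{I2}, the threshold on the quarter-plane for powers that are not odd integers, and the range $s\ge1+n$ on the sectors $\omega=\pi/n$, $n\ge3$.

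The proof of Theorem \ref{main} is based on the estimate
\[
\no{S[u_0,g;F]}_{L^q_tL^p_x}\lesssim\no{u_0}_{L^2}+\no{g}_{\X^0_+}+\no{F}_{L^1_tL^2_x},
\]
which holds on every sector with no relation between $g_1$ and $g_2$. Its main new ingredient is the lifting \eqref{lift}. We cut off a half-plane solution in the angle and correct it by its own angular mean. The error then lies in the dual of the space in a known angular smoothing estimate \cite{bpst,bs}. Absorbing commutators by smoothing and the Christ--Kiselev lemma is a familiar device; see for instance \cite{bmw}. Higher regularity is first obtained in time and then converted to space by elliptic theory. This idea goes back to Kato \cite{k} and Pecher \cite{p}, and time Besov spaces were used on the half-space in \cite{a,fll}. Because of it, the nonlinearity is never required to vanish on $\Gamma$.

\medskip\noindent
\textbf{Organization of the paper.} Section \ref{lin-s} contains the Strichartz and Sobolev estimates for the forced linear problem. Theorem \ref{main} is proved in Section \ref{nl-s} and Theorem \ref{sharp} in Section \ref{sharp-s}. Appendix \ref{ell-s} collects the elliptic regularity that we need, and Appendix \ref{x-s} the properties of the boundary data spaces.

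\section{Linear estimates on the sector}\label{lin-s}

The linear solution $S[u_0,g;F]$ is unique on any time interval containing $0$. Indeed, for zero data, \eqref{weak} shows that each bounded spectral projection of $u$ solves a linear ordinary differential equation with zero initial value. We begin with existence.

\begin{theorem}[Strichartz estimates]\label{str}
Let $u_0\in L^2(\Omega)$, $G_1,G_2\in\X^0$ and $F\in L^1(\R;L^2(\Omega))$. Then the solution $u=S[u_0,G|_{r>0};F]$ exists in $C(\R;L^2(\Omega))$ and, for every admissible pair,
\begin{equation}\label{str-e}
\no{u}_{L^q(\R;L^p(\Omega))}\lesssim\no{u_0}_{L^2}+\no{G}_{\X^0}+\no{F}_{L^1(\R;L^2)}.
\end{equation}
\end{theorem}

\begin{proof}
By Ford's Strichartz estimates on flat cones \cite[Theorem 5.1]{f}, applied to odd functions on the cone of angle $2\omega$,
\begin{equation}\label{ford}
\no{e^{it\Delta_D}\phi}_{L^q(\R;L^p(\Omega))}\lesssim\no{\phi}_{L^2(\Omega)}.
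\end{equation}
With Minkowski's inequality, this settles the case $G=0$. By linearity, symmetry and density, we may now assume that $u_0=0$, $F=0$ and $G_2=0$, and that $G:=G_1$ has $\what G\in C_c^\infty(\R^2\setminus\{\tau=-\xi^2\})$.

\medskip\noindent
\textit{Angular smoothing.} Let $\nu_n=n\pi/\omega$ and $e_n=\sqrt{2/\omega}\sin\nu_n\theta$. The coefficient of $e_n$ in $v=e^{it\Delta_D}\phi$ is
\begin{equation}\label{hankel}
v_n(r,t)=\int_0^\infty e^{-itk^2}J_{\nu_n}(kr)\widetilde\phi_n(k)\,k\,dk,
\end{equation}
where $\widetilde\phi_n$ is the Hankel transform of the corresponding coefficient of $\phi$. Plancherel's theorem in $t$ and the formula $\int_0^\infty J_\nu(y)^2\frac{dy}y=\frac1{2\nu}$ give
\begin{equation}\label{smooth}
\sum_{n\ge1}\nu_n\int_\R\int_0^\infty|v_n(r,t)|^2\frac{dr}rdt=\frac\pi2\no{\phi}_{L^2}^2.
\end{equation}
For $R=\sum R_ne_n$, put $|R|_{-1/2}^2=\sum\nu_n^{-1}|R_n|^2$. The dual of \eqref{smooth}, the estimate \eqref{ford} and the Christ--Kiselev lemma \cite{ck}, which applies because $q>2$, yield
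\begin{equation}\label{ck-e}
\Big\|\int_0^te^{i(t-t')\Delta_D}\,r^{-2}R(t')\,dt'\Big\|_{L^q(\R;L^p)}^2\lesssim\int_\R\int_0^\infty|R(r,\cdot,t)|_{-1/2}^2\frac{dr}rdt.
\end{equation}
The dual of \eqref{smooth} also shows that the integral on the left is continuous in $L^2(\Omega)$.

\medskip\noindent
\textit{The half-plane solution.} Let $\eta=\sqrt{\tau+\xi^2}$ if $\tau+\xi^2>0$, and $\eta=-i|\tau+\xi^2|^{1/2}$ otherwise. On $x_2\ge0$, the function
\[
W(x,t)=\frac1{(2\pi)^2}\iint e^{i\xi x_1+i\tau t-\eta x_2}\what G(\xi,\tau)\,d\xi d\tau
\]
solves $iW_t+\Delta W=0$ and equals $G$ at $x_2=0$. It is bounded and belongs to $C_tL^2_x$, as do all its derivatives. Write $W=W_p+W_e$, where $W_p$ comes from the region $\tau+\xi^2<0$. The substitution $\tau=-\xi^2-k^2$ shows that $W_p=e^{it\Delta}\phi$ on $\R^2$, with $\no{\phi}_{L^2}\lesssim\no G_{\X^0}$. The Strichartz estimates for the evanescent part $W_e$ are also known; see \cite{a,hm} or the proof of Theorem 2.2 in \cite{mo}. Thus
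\begin{equation}\label{hp}
\no{W}_{L^q(\R;L^p(\R\times\R_+))}\lesssim\no{G}_{\X^0}.
\end{equation}

Fix a compact interval $J\subset(0,\min\{\omega,\pi\})$, and let $[Z]^2=\iint_{J^2}|Z(\theta)-Z(\theta')|^2|\theta-\theta'|^{-2}d\theta d\theta'$. We claim that
\begin{equation}\label{key}
\int_\R\int_0^\infty[W(r,\cdot,t)]^2\frac{dr}rdt\lesssim\no G_{\X^0}^2.
\end{equation}
For $W_p$, this is the computation \eqref{smooth} on $\R^2$, with the modes $e^{in\theta}$, $n\ne0$, and $\nu_n=|n|$.

For $W_e$, use Plancherel's theorem in $t$, fix $\tau$ and set $k=\max\{-\tau,0\}^{1/2}$. The time Fourier transform of $W_e$ is the sum of contributions from $\xi>k$ and $\xi<-k$. These are treated alike, and the first is $e^{ikx_1}V$ with
\[
V(x)=\frac1{2\pi}\int_k^\infty e^{i(\xi-k)x_1-\eta x_2}\what G(\xi,\tau)\,d\xi.
\]
Put $I=\int_k^\infty\eta|\what G|^2d\xi$. Since $0\le\xi-k\le\eta$, we have $\no{\nabla V}^2_{L^2(\R\times\R_+)}\lesssim I$. If $k>0$, then $d\xi=\eta\xi^{-1}d\eta$, and so
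\[
V^*(x_2):=\sup_{x_1}|V(x)|\le\int_0^\infty e^{-\eta x_2}|\what G|\frac\eta\xi\,d\eta.
\]
The Laplace transform is bounded on $L^2(\R_+)$. Hence $k\no{V^*}_{L^2}^2\lesssim k\int_k^\infty|\what G|^2\eta\xi^{-1}d\xi\le I$. Next, $\int_\R\min\{1,k^2r^2y^2\}y^{-2}dy\lesssim kr$, which gives
\[
[e^{ikr\cos\theta}V]^2\lesssim\no{\p_\theta V}_{L^2(J)}^2+kr\int_JV^*(r\sin\theta)^2d\theta.
\]
As $\sin\theta$ is bounded below on $J$, the integral of the right side against $dr/r$ is at most $C(\no{\nabla V}_{L^2}^2+k\no{V^*}_{L^2}^2)\lesssim I$. Integration in $\tau$ proves \eqref{key}.

\medskip\noindent
\textit{The lifting.} Let $\chi(\theta)$ be smooth, equal to $1$ to the left of $J$ and to $0$ to its right. Let $\beta$ be smooth with $\int\beta=1$. We take $\chi'$ and $\beta$ supported in the interior of $J$. Define
\begin{equation}\label{lift}
A(r,t)=\int_J\beta W\,d\theta,\qquad w=\chi\,(W-A)+\Big(1-\frac\theta\omega\Big)A.
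\end{equation}
Then $w=G$ on $\Gamma_1$ and $w=0$ on $\Gamma_2$. By H\"older's inequality, $w$ obeys \eqref{hp} on $\Omega$. Writing the equation for $W$ in polar coordinates, we find $(i\p_t+\Delta)A=-r^{-2}\int_J\beta''W\,d\theta$. Therefore, with $Z=W-A$,
\[
(i\p_t+\Delta)w=r^{-2}R,\qquad R=2\chi'\p_\theta Z+\chi''Z-\Big(1-\frac\theta\omega-\chi\Big)\int_J\beta''Z\,d\theta.
\]
The map $Z\mapsto R$ is bounded from $H^1(J)$ to $L^2(0,\omega)$ and from $L^2(J)$ to $H^{-1}(0,\omega)$. Interpolation and Poincar\'e's inequality give
\begin{equation}\label{Rb}
|R|_{-1/2}\lesssim\no{W-A}_{H^{1/2}(J)}\lesssim[W].
\end{equation}

It remains to check that no source is created at the corner. For $\varphi\in H^1_0(\Omega)$, Poincar\'e's inequality in $\theta$ gives $\no{\varphi/r}_{L^2}\lesssim\no{\nabla\varphi}_{L^2}$. Since $R/r\in C_tL^2_x$, it follows that $r^{-2}R\in C_tH^{-1}_x$. Multiply $w$ by a radial cutoff that vanishes for $r<\delta$ and equals $1$ for $r>2\delta$, and apply Green's formula against $\varphi\in\D$. Since $w$ and $\p_rw$ are bounded, the commutator contributes at most
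\[
C\delta^{-2}\int_{r<2\delta}|\varphi|\lesssim\no{\varphi/r}_{L^2(r<2\delta)},
\]
which tends to $0$ with $\delta$. So $w$ satisfies \eqref{weak} with forcing $r^{-2}R$, and the desired solution is
\[
u=w-e^{it\Delta_D}w(0)+i\int_0^te^{i(t-t')\Delta_D}r^{-2}R(t')\,dt'.
\]
The estimate \eqref{str-e} follows from \eqref{ford}, \eqref{ck-e}, \eqref{hp}, \eqref{key} and \eqref{Rb}.
\end{proof}

We next pass to $0<s<2$. Let $\delta_hu=u-u(\cdot-h)$ denote differences in time. For a space $Y$ of functions of $t\in\R$, set
\[
\no u_{Y,s}=\no u_Y+\Big(\int_0^1h^{-s}\no{\delta_hu}_Y^2\frac{dh}h\Big)^{\frac12},\qquad \no u_{Y,0}=\no u_Y,\qquad\no F_{\N^s_T}=\no{\one_{[0,T]}F}_{L^1(\R;L^2),s}.
\]

\begin{theorem}[Sobolev estimates]\label{sob}
Let $0\le s<2$ and $T\le1$. Suppose that $(u_0,g)$ satisfies \eqref{I} and \eqref{I2}. Put $u=S[u_0,g;F]$ and $K=\no{(u_0,g)}_s+\no F_{\N^s_T}$. The following hold with constants independent of $T$.
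\begin{enumerate}
\item[(a)] The solution extends from $[0,T]$ to a function in $C(\R;L^2)$ that depends linearly on $(u_0,g,F)$ and satisfies $\no u_{L^q(\R;L^p),s}\lesssim K$ for every admissible pair.
\item[(b)] Suppose also that $s<1+\frac\pi\omega$, and that $g_1(0,t)=g_2(0,t)$ if $s\ge1$. Then $\no u_{C([0,T];H^s)}\lesssim K$. If $s<1$, then $\no u_{L^q((0,T);H^{s,p})}\lesssim K$ for every admissible pair with $sp<2$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $s=0$ this is Theorem \ref{str}, so let $s>0$. The free wave $U=e^{it\Delta}Eu_0$ obeys all the asserted bounds, by the Strichartz estimates on $\R^2$ and Plancherel's theorem. By Lemmas \ref{basic} and \ref{zero}, $g-U|_\Gamma$ has an extension $G$ that vanishes for $t<0$ and satisfies $\no G_{\X^s}\lesssim K$. Replace $F$ by $\one_{[0,T]}F$ and let $v=S[0,G|_{r>0};F]$ on $\R$. Then $v=0$ for $t\le0$, and $u=U+v$ on $[0,T]$.

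For $h>0$ we have $\delta_hv=S[0,\delta_hG|_{r>0};\delta_hF]$. Also $\no G_{\X^0,s}\lesssim\no G_{\X^s}$ by Plancherel's theorem. Theorem \ref{str} now gives (a).

For (b), fix $\zeta\in C_c^\infty(\frac14,\frac12)$ with $\int\zeta=1$. For dyadic $N\geq1$, put
\begin{equation}\label{KN}
\zeta_N(t)=N^2\zeta(N^2t),\qquad K_1=\zeta_1,\qquad K_N=\zeta_N-\zeta_{N/2}\quad(N\ge2).
\end{equation}
Let $v_N,F_N,G_N$ be the time convolutions of $v,F,G$ with $K_N$, so that $v=\sum v_N$. Below, $(c_N)$ denotes sequences with $\ell^2$ norm at most $CK$. For $N\ge2$, both $K_N$ and $K_N'$ have mean zero and are supported where $t\simeq N^{-2}$. So the convolutions are averages of differences. Using (a) and $\no{F_N}_{L^\infty L^2}\le\no{\p_tF_N}_{L^1L^2}$, we get, for each admissible $(Q,P)$,
\begin{equation}\label{vN}
\no{v_N}_{L^QL^P}+N^{-2}\no{\p_tv_N}_{L^\infty L^2}+N^{-2}\no{F_N}_{L^\infty L^2}\le c_NN^{-s}.
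\end{equation}

Choose $\rho\ne\frac32$ with $\max\{s,\frac12\}<\rho<\min\{s+1,2,1+\frac\pi\omega\}$, and with $\rho<1$ if $s<1$. For $t\in[0,T]$, the function $v_N(t)$ is a weak solution of $\Delta v_N=F_N-i\p_tv_N$ with boundary values $G_N(t)$. If $s\ge1$, these values agree at the corner, because $K_N$ only samples earlier times. The sector is invariant under dilations, so Lemma \ref{ell} applies to $z=v_N(\cdot/N,t)$. By \eqref{vN} and Lemma \ref{dyad},
\[
\no z_{L^2}+\no{\Delta z}_{L^2}+\no{G_N(\cdot/N,t)}_{H^{\rho-1/2}}\le c_NN^{1-s}.
\]
Undoing the dilation, we obtain
\begin{equation}\label{vNrho}
\sup_{0\le t\le T}\no{v_N(t)}_{H^\rho}\le c_NN^{\rho-s}.
\end{equation}

For $p\ge2$ and $0<s<\rho'$, the embedding $(L^p,H^{\rho',p})_{s/\rho',2}=B^s_{p,2}\subset H^{s,p}$ gives
\begin{equation}\label{sum}
\Big\|\sum z_N\Big\|_{H^{s,p}}^2\lesssim\sum N^{2s}\big(\no{z_N}_{L^p}+N^{-\rho'}\no{z_N}_{H^{\rho',p}}\big)^2.
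\end{equation}
Each $v_N$ is continuous in $H^s$ by interpolation. By \eqref{vN}--\eqref{sum} with $p=2$ and $\rho'=\rho$, the series $\sum v_N$ converges in $C([0,T];H^s)$, with the required bound.

Finally, let $s<1$, $p>2$ and $sp<2$. Choose $\vartheta<\frac2p$ and $\rho<1$ as above with $\rho':=\vartheta\rho>s$. Define an admissible pair $(Q,P)$ by $\frac1p=\frac\vartheta2+\frac{1-\vartheta}P$, so that $\frac1q=\frac{1-\vartheta}Q$. Interpolating \eqref{vN} with \eqref{vNrho} gives $\no{v_N}_{L^q((0,T);H^{\rho',p})}\le c_NN^{\rho'-s}$. We conclude by \eqref{sum} and Minkowski's inequality, since $q\ge2$.
\end{proof}

Two further facts will be used for $s\ge2$. First, $S[0,0;F](t)=-i\int_0^te^{it'\Delta_D}F(t-t')dt'$. Hence, if $z=w+S[0,0;F]$, then
\begin{equation}\label{diff}
\no{\delta_hz(t)}_{L^2}\le\no{\delta_hw(t)}_{L^2}+\int_0^h\no F_{L^2}dt'+\int_h^t\no{\delta_hF}_{L^2}dt',\qquad h\le t\le T.
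\end{equation}
Second, the linear problem can be differentiated in time.

\begin{lemma}\label{dt}
Let $u_0\in H^2(\Omega)$, $g_j\in\X^2_+$, $g(\cdot,0)=u_0|_\Gamma$ and $F\in W^{1,1}((0,T);L^2)$. Then $S[u_0,g;F]$ belongs to $C^1([0,T];L^2)$, with derivative $z=S[i\Delta u_0-iF(0),\p_tg;\p_tF]$.
\end{lemma}

\begin{proof}
Integrate the identity \eqref{weak} for $z$ over $(0,t)$, and add Green's formula $\int u_0\Delta\varphi=\int\varphi\Delta u_0+\int_\Gamma g(\cdot,0)\p_{\mathbf n}\varphi$. The result is \eqref{weak} for $u_0+\int_0^tz$, with data $g$ and $F$. Uniqueness finishes the proof.
\end{proof}

\section{Nonlinear analysis: proof of Theorem \ref{main}}\label{nl-s}

All upper bounds in this section are uniform in the coefficient $\lambda\in[-1,1]$, a fact used in Section \ref{sharp-s}. We fix the admissible pair
\[
p=2\alpha,\qquad q=\frac{2\alpha}{\alpha-1}.
\]
The inequality $|f(u)-f(v)|\lesssim(|u|+|v|)^{\alpha-1}|u-v|$ and H\"older's inequality give, on any time interval,
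\begin{equation}\label{holder}
\no{f(u)-f(v)}_{L^1L^2}\lesssim\big\||u|+|v|\big\|_{L^{(\alpha-1)q'}L^p}^{\alpha-1}\no{u-v}_{L^qL^p}.
\end{equation}
Note that $a_*=\max\{\alpha,(\alpha-1)q'\}$. If $u,v$ are solutions with the same data, then $u-v=S[0,0;f(u)-f(v)]$ lies in $L^qL^p$. Applying \eqref{holder} and Theorem \ref{str} on successive short intervals gives $u=v$. This proves uniqueness.

\subsection*{The range $0\le s<2$}
Let $Y=C_b(\R;L^2)\cap L^q(\R;L^p)$. If $s<\frac2q$, define $a$ by $\frac1a=\frac1q-\frac s2$. Otherwise, take any $a\in[q,\infty)$ with $\frac\alpha a<1-\frac s2$. Put
\[
\kappa=1-\frac s2-\frac\alpha a,\qquad|u|_T=\no u_{L^a((0,T);L^p)}.
\]
In the first case $\kappa=\frac{3-s-\alpha(1-s)}2$. So $\kappa>0$ except in the critical case, where $\kappa=0$ and $\alpha\ge3$. In all cases
\begin{equation}\label{kap}
1-\frac{\alpha-1}a-\frac1q\ge\kappa\ge0,
\end{equation}
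and $a\geq a_*$. For $s>0$, apply the embedding $B^{s/2}_{q,2}(\R)\subset L^a(\R)$, valid since $a\ge2$, to $t\mapsto\no{u(t)}_{L^p}$. It gives $|u|_T\lesssim\no u_{Y,s}$, which is trivial for $s=0$. We multiply the norm of $Y$ by a constant so that $|u|_T\le\no u_{Y,s}$.

\begin{proposition}\label{nl}
Suppose that $\no u_{Y,s},\no v_{Y,s}\le M$ and $|u|_T,|v|_T\le\varrho\le M$. Then
\begin{align}
\no{f(u)-f(v)}_{L^1((0,T);L^2)}&\lesssim T^\kappa\varrho^{\alpha-1}\no{u-v}_Y,\label{n1}\\
\no{f(u)}_{\N^s_T}&\lesssim T^\kappa\varrho^{\alpha-1}M,\label{n2}\\
\no{f(u)-f(v)}_{\N^s_T}&\lesssim T^\kappa\varrho^{\alpha-2}M\no{u-v}_{Y,s}+\one_{\{\alpha<2\}}M\no{u-v}_Y^{\alpha-1}.\label{n3}
\end{align}
\end{proposition}

The proof is given at the end of this section. Let $w$ be the extension of $S[u_0,g;0]$ provided by Theorem \ref{sob}(a), and fix a positive $M\ge4\no w_{Y,s}$. Choose $\varrho\le M$ and $T\le1$ so that
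\begin{equation}\label{T}
|w|_T\le\tfrac14\varrho,\qquad CT^\kappa\varrho^{\alpha-2}M\le\tfrac14,
\end{equation}
where $C$ is a large constant. If $\kappa>0$, take $\varrho=M$ and $T^\kappa M^{\alpha-1}$ small. If $\kappa=0$, then $\alpha>2$, so we may first take $\varrho$ small and then $T$ small, since $a<\infty$.

By Fatou's lemma, the set $\{u:\no u_{Y,s}\le M,\ |u|_T\le\varrho\}$ is complete for the metric of $Y$. By Theorem \ref{sob}(a), \eqref{n2} and \eqref{T}, the map
\[
u\mapsto w+S[0,0;\one_{[0,T]}f(u)]
\]
sends this set into itself. By Theorem \ref{str} and \eqref{n1}, it is a contraction. Its fixed point solves \eqref{nls} and has $f(u)\in\N^s_T$, so Theorem \ref{sob}(b) gives the regularity in (i).

The same $M,\varrho,T$ work for nearby data, because \eqref{T} leaves room. If $u$ and $v$ come from data at distance $d$, then \eqref{n1} gives $\no{u-v}_Y\lesssim d$. Then \eqref{n3} and \eqref{T} give
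\[
\no{u-v}_{Y,s}+\no{f(u)-f(v)}_{\N^s_T}\lesssim d+\one_{\{\alpha<2\}}Md^{\alpha-1}.
\]
Theorem \ref{sob}(b), applied to $u-v$, proves (ii) in this range.

\subsection*{The range $2\le s<s_*$}
Here $\omega<\pi$. Write $s=2m+\sigma$ with $m\geq1$ an integer and $0\le\sigma<2$. By \eqref{alpha}, the derivatives of $f$ of order $m$ are locally H\"older of order $\mu$, where $\mu=1$ if $\alpha$ is an odd integer and $\mu=\min\{1,\alpha-m\}$ otherwise. In both cases $\mu>\frac\sigma2$. The next lemma is also proved at the end of the section.

\begin{lemma}\label{nem}
Let $s'>\max\{2m-1,s-2\}$ and $0\le j\le m-1$. Then $f_j$ maps $\prod_{i=0}^jH^{s'-2i}(\Omega)$ continuously into $H^{s-2j-2}(\Omega)$, and it is bounded on bounded sets.
\end{lemma}

In particular, $\phi_j\in H^{s-2j}$ for $j\le m$, with continuous dependence on $u_0$. Write $u^{(j)}=\p_t^ju$ and $F_j=f_j(u,\dots,u^{(j)})$. We prove (i) and (ii) by induction on $m$, together with the identities
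\begin{equation}\label{uj}
u^{(j)}=S[\phi_j,\p_t^jg;F_j],\qquad 0\le j\le m.
\end{equation}
Choose $s'$ with $\max\{2m-1,s-2\}<s'<2m$. The result at level $s'$ gives a solution on some interval $[0,T]$, which we do not shrink. It satisfies \eqref{uj} for $j\le m-1$, and
\[
u^{(j)}\in C([0,T];H^{s'-2j})\subset C([0,T];L^2\cap L^\infty),\qquad j\le m-1.
\]

\medskip\noindent
\textit{Step 1: one more time derivative.} The function $f_{m-1}$ is $C^1$, and $u^{(j)}\in C^1_tL^2_x$ for $j\le m-2$. Hence
\[
\no{\delta_hF_{m-1}(t)}_{L^2}\lesssim h+\no{\delta_hu^{(m-1)}(t)}_{L^2}.
\]
By \eqref{I} and Lemma \ref{dt}, $S[\phi_{m-1},\p_t^{m-1}g;0]\in C^1_tL^2_x$. So \eqref{diff} and Gronwall's inequality show that $u^{(m-1)}$ is Lipschitz in $t$ with values in $L^2$. The same is then true of $F_{m-1}$. Lemma \ref{dt} now gives $z:=u^{(m)}\in C_tL^2_x$ and \eqref{uj} for $j=m$. By Theorem \ref{str}, also $z\in L^4((0,T)\times\Omega)$.

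\medskip\noindent
\textit{Step 2: $z\in C([0,T];H^\sigma)$.} We may assume $\sigma>0$. Write $F_m=Df(u)z+R$, where $Df$ is the real derivative of $f$. If $m=1$, then $R=0$. Otherwise, $R$ is a sum of terms $D^kf(u)[u^{(i_1)},\dots,u^{(i_k)}]$ with $2\le k\le m$ and $1\le i_1,\dots,i_k\le m-1$. We claim that
\begin{equation}\label{eh}
\no{\delta_hF_m(t)}_{L^2}\lesssim\no{\delta_hz(t)}_{L^2}+e_h(t),\qquad\text{with }\int_h^Te_h\,dt\lesssim h^\mu.
\end{equation}
If $m\ge2$, then $u$ is Lipschitz in $t$ with values in $L^\infty$, so $|\delta_hD^kf(u)|\lesssim h^\mu$ for $k\le m$. The factors $u^{(i)}$ are bounded and Lipschitz in $L^2$, and the claim follows. If $m=1$, the term to be estimated is $|\delta_hu|^\mu|z|$. With norms taken over space-time,
\[
\big\||\delta_hu|^\mu|z|\big\|_{L^2}\le\no{\delta_hu}_{L^{2+2\mu}}^\mu\no z_{L^{2+2\mu}}\le h^\mu\no z_{L^{2+2\mu}}^{1+\mu}.
\]
The last norm is finite because $2<2+2\mu\le4$. This proves \eqref{eh}.

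The data $(\phi_m,\p_t^mg)$ are compatible at level $\sigma$. Let $w_m$ be the extension of $S[\phi_m,\p_t^mg;0]$ from Theorem \ref{sob}(a). Since $F_m\in C_tL^2_x$, we obtain from \eqref{diff}, \eqref{eh} and Gronwall's inequality that
\begin{equation}\label{env}
\no{\delta_h(\one_{[0,T]}F_m)}_{L^1(\R;L^2)}\lesssim\no{\delta_hw_m}_{L^\infty(\R;L^2)}+h^\mu,\qquad0<h<1.
\end{equation}
As $\mu>\frac\sigma2$, this shows $F_m\in\N^\sigma_T$. Theorem \ref{sob}(b) gives $z\in C([0,T];H^\sigma)$.

\medskip\noindent
\textit{Step 3: spatial regularity.} For $j=m-1,\dots,0$ in turn, \eqref{uj} says that $u^{(j)}(t)$ is a weak solution of
\[
\Delta u^{(j)}=F_j-iu^{(j+1)},\qquad u^{(j)}|_\Gamma=\p_t^jg.
\]
The right side lies in $C_tH^{s-2j-2}$, by Lemma \ref{nem} and the preceding step, and so does $u^{(j)}$. The boundary values lie in $C_tH^{s-2j-1/2}$ by Lemma \ref{basic}, and they agree at the corner. If $s-2j<1+\frac\pi\omega$, Lemma \ref{ell} gives $u^{(j)}\in C_tH^{s-2j}$.

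The remaining case is $\omega=\frac\pi2$ and $3\le s-2j<7$, where we use Lemma \ref{quad}. The trace of $\Delta u^{(j)}$ is $\p_t^j(f(g)-i\p_tg)$. So the functions $C_l$ of that lemma are $\p_t^j\C_l(\cdot,t)$, and we must check that
\begin{equation}\label{hardyC}
\p_t^j\C_l\in C\big([0,T];L^2((0,1),\tfrac{dr}r)\big)\qquad\text{whenever }2j+2l+1\le s.
\end{equation}
Write $\p_t^j\C_l=L+Q$, where $L\in\X^1_+$ collects the terms that are linear in $g$. If $l=0$, then $Q=0$. Otherwise $Q$ is a combination of the functions $f(g_i)$ or, when $s\ge5$, of $\p_tf(g_i)$ or $\p_r^2f(g_i)$. By Lemma \ref{basic} and \eqref{alpha}, $Q$ is H\"older continuous in $(r,t)$. By \eqref{C}, $L(0,t)=-Q(0,t)$. Hence
\[
\p_t^j\C_l=\big(L(r,t)-L(0,t)\big)+\big(Q(r,t)-Q(0,t)\big),
\]
and \eqref{hardyC} follows from Lemma \ref{hardy}. This proves (i); all the bounds depend only on the size of the data.

\medskip\noindent
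\textit{Step 4: continuous dependence.} Consider compatible data converging at level $s$, and mark the associated objects by an index $n$. By induction, $u_n^{(j)}\to u^{(j)}$ in $C_t(L^2\cap L^\infty)$ for $j\le m-1$. Thus $Df(u_n)\to Df(u)$ uniformly, and $R_n\to R$ in $C_tL^2_x$. By Theorem \ref{sob}(a), $\no{w_{m,n}-w_m}_{L^\infty L^2,\sigma}\to0$. Gronwall's inequality applied to \eqref{uj} gives $z_n\to z$, and then $F_{m,n}\to F_m$, in $C_tL^2_x$.

Let $\sigma>0$. The constant in \eqref{env} is independent of $n$. After multiplication by $h^{-\sigma/2}$, the right side of \eqref{env} converges in $L^2((0,1),\frac{dh}h)$. Generalized dominated convergence gives $F_{m,n}\to F_m$ in $\N^\sigma_T$. So $z_n\to z$ in $C_tH^\sigma$ by Theorem \ref{sob}(b).

Finally, apply the linear estimates of Step 3 to $u_n^{(j)}-u^{(j)}$. The right sides converge by Lemma \ref{nem}. The functions in \eqref{hardyC} converge by Lemma \ref{hardy}, because $L_n\to L$ in $\X^1_+$ and $Q_n\to Q$ in a H\"older norm. This proves (ii).

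\subsection*{Necessity of the compatibility conditions}
Let $u\in C([0,T];H^s)$ be a solution, with $s>\frac12$. Mollifying \eqref{weak} in time and applying Lemma \ref{ell} with $\rho<1$, we see that $g$ is the trace of $u$. The equation and Lemma \ref{nem} show inductively that $u^{(j)}\in C_tH^{s-2j}$ and $u^{(j)}(0)=\phi_j$ for $2j\le s$. Taking traces gives \eqref{I}.

The functions $\C_0,\C_1,\C_2$ in \eqref{C} are the differences between the traces on $\Gamma_1$ and $\Gamma_2$ of $u$, $\p_{x_1}^2u$ and $\p_{x_1}^2\p_{x_2}^2u$, respectively. For $2l+1\le s$, the relevant one of these lies in $C_tH^1$. So \eqref{jump} gives
\[
\int_0^1\no{\C_l(r,\cdot)}_{L^2(0,T)}^2\frac{dr}r<\infty.
\]
By Lemma \ref{basic}, $r\mapsto\C_l(r,\cdot)$ is continuous in $L^2(0,T)$, so it vanishes at $r=0$. This proves (iii). It remains to prove the two auxiliary results.

\begin{proof}[Proof of Proposition \ref{nl}]
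Estimate \eqref{n1} follows from \eqref{holder} and \eqref{kap}. It implies the other two when $s=0$, so let $s>0$. For any $F$, with $\psi=\one_{[0,T]}\no F_{L^2}$,
\begin{equation}\label{split}
\no{\delta_h(\one_{[0,T]}F)}_{L^1L^2}\le\int_h^T\no{\delta_hF}_{L^2}dt+\int_0^h\psi\,dt+\int_{T-h}^T\psi\,dt,
\end{equation}
where the first integral is omitted if $h>T$. We claim that
\begin{equation}\label{edge}
\Big\|h^{-\frac s2}\int_0^h\psi\,dt\Big\|_{L^2(dh/h)}\lesssim T^\kappa\no\psi_{L^{a/\alpha}}.
\end{equation}
The same bound then holds for the last integral in \eqref{split}. If $\kappa>0$, the claim follows from $\int_0^h\psi\le\min\{h,T\}^{\kappa+s/2}\no\psi_{L^{a/\alpha}}$. If $\kappa=0$, then $c=a/\alpha$ satisfies $\frac1c=1-\frac s2$ and $1<c<2$. The function $h^{-s/2}\int_0^h\psi$ is controlled by $\no\psi_{L^c}$ in $L^c(\frac{dh}h)$ by Hardy's inequality, and in $L^\infty$ by H\"older's. This proves \eqref{edge}.

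For $F=f(u)$, we have $\no\psi_{L^{a/\alpha}}\le\varrho^\alpha$. By \eqref{holder} and \eqref{kap}, the first integral in \eqref{split} is at most $CT^\kappa\varrho^{\alpha-1}\no{\delta_hu}_Y$. This gives \eqref{n2}.

For $F=f(u)-f(v)$, we have $\no\psi_{L^{a/\alpha}}\lesssim\varrho^{\alpha-1}|u-v|_T$. Let $Z$ be the sum of $|u|+|v|$ at the times $t$ and $t-h$, and let $d$ be the corresponding sum for $|u-v|$. As in \cite{cfh}, the fundamental theorem of calculus gives
\[
|\delta_hF|\lesssim Z^{\alpha-1}|\delta_h(u-v)|+|\delta_hv|\cdot\begin{cases}Z^{\alpha-2}d,&\alpha\ge2,\\ d^{\alpha-1},&\alpha<2.\end{cases}
\]
Apply H\"older's inequality, placing the differences $\delta_h$ in $L^qL^p$ and $Z$ in $L^aL^p$. Place $d$ in $L^aL^p$ if $\alpha\ge2$. If $\alpha<2$, place it in $L^qL^p$, which is allowed because $\frac\alpha q<1$. This gives \eqref{n3}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nem}]
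Using $E$, we work on $\R^2$. Put $\rho=s-2j-2$. Each space $H^{s'-2i}$, $i\le j$, embeds in the algebra $H^\rho\cap L^\infty$. This settles the case where $\alpha$ is an odd integer.

Otherwise, it suffices to show that $z\mapsto\Phi(z)$ is bounded and continuous from $H^{s'}$ to $H^\rho\cap L^\infty$, where $\Phi$ is a partial derivative of $f$ of order $k\le j$. By \eqref{alpha}, there is a noninteger $\beta$ with $\max\{1,\rho\}<\beta<\min\{\alpha-k,s'\}$. Then $\Phi\in C^\beta_{\rm loc}$ and $\Phi(0)=0$. Write $\beta=n+\vartheta$ with $n$ an integer and $0<\vartheta<1$.

Let $z$ range over a bounded set of $H^{s'}$. The Gagliardo--Nirenberg embedding $H^\beta\cap L^\infty\subset W^{l,2\beta/l}$, for real $0<l\le\beta$ \cite{bm}, shows that for integers $1\le l\le n$,
\[
\no{\nabla^lz}_{L^{2\beta/l}}\lesssim1,\qquad\no{\nabla^lz(\cdot+y)-\nabla^lz}_{L^{2\beta/(l+\vartheta)}}\lesssim|y|^\vartheta.
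\]
Moreover, for $i\le n$,
\[
\no{D^i\Phi(z(\cdot+y))-D^i\Phi(z)}_{L^{2\beta/\vartheta}}\lesssim\no{z(\cdot+y)-z}_{L^{2\beta}}^\vartheta\lesssim|y|^\vartheta.
\]
Now $\nabla^n\Phi(z)$ is a sum of terms $D^i\Phi(z)[\nabla^{l_1}z,\dots,\nabla^{l_i}z]$ with $l_1+\dots+l_i=n$. By H\"older's inequality, its increments are $O(|y|^\vartheta)$ in $L^2$. So $\Phi(z)$ is bounded in $B^\beta_{2,\infty}$. On our bounded set, the map is Lipschitz in $L^2$ and in $L^\infty$. Interpolation gives continuity in $H^\rho\cap L^\infty$.
\end{proof}

\section{Sharpness: proof of Theorem \ref{sharp}}\label{sharp-s}

It suffices to treat small $T$. Let $\nu=\pi/\omega$ and $v_0=e^{it\Delta_D}\varphi$. By \eqref{hankel}, the first angular coefficient of $v_0$, divided by $r^\nu$, converges boundedly as $r\to0$ to
\[
b(t)=c_\nu\int_0^\infty e^{-itk^2}k^{\nu+1}\widetilde\varphi_1(k)\,dk,\qquad c_\nu>0.
\]
Here $\widetilde\varphi_1$ is rapidly decreasing, and it is not identically zero because $\varphi\ge0$. So $b$ is the continuous boundary value of a nonzero holomorphic function in the lower half-plane. It cannot vanish identically on $(0,T)$.

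In both cases the data are compatible. Let $u_\varepsilon$ be the solution given by Theorem \ref{main}. By uniqueness, it is the only candidate for a solution in $C_tH^{s_*}$. The function $u_\varepsilon/\varepsilon$ solves \eqref{nls} with $\lambda\varepsilon^{\alpha-1}$ in place of $\lambda$ and with bounded data. Hence, for a fixed $s\in(1,s_*)$ and small $T$, it is bounded in $C([0,T];H^s)$ uniformly in $\varepsilon$.

\medskip\noindent
\textit{Proof of \textup{(a)}.} Let $n=\lfloor\nu\rfloor$, fix $\mu\in(n,\nu)$, and take $s=1+\mu$. Then $v_\varepsilon=u_\varepsilon/\varepsilon$ is bounded in $C_tC^\mu(\overline\Omega)$. By Theorem \ref{str}, $v_\varepsilon\to v_0$ in $C_tL^2_x$, and hence uniformly.

The Taylor polynomial of $v_\varepsilon$ of degree $n$ at the corner is zero. Otherwise, let $P(x,t)$ be its homogeneous part of lowest degree $d$ that does not vanish for all $t$. Then $\delta^{-d}v_\varepsilon(\delta x,t)\to P$ locally uniformly as $\delta\to0$. Passing to the limit in the equation gives $\Delta P=0$, and $P=0$ on $\Gamma$. This forces $P=0$, since $d<\nu$. Consequently, $|v_\varepsilon|\le Cr^\mu$ for $r\le1$, uniformly in $\varepsilon$.

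Choose $\psi\in C_c^\infty(0,T)$ with $\int\psi b\ne0$, and put $B_\varepsilon(r)=\iint\psi(t)v_\varepsilon e_1(\theta)\,d\theta dt$. After an integration by parts in $t$, the equation gives
\[
r^{-1-\nu}\big(r^{1+2\nu}(r^{-\nu}B_\varepsilon)'\big)'=B_\varepsilon''+r^{-1}B_\varepsilon'-\nu^2r^{-2}B_\varepsilon=O(r^\mu).
\]
Integrate from $0$. The constant of integration vanishes because $B_\varepsilon$ is bounded. So $(r^{-\nu}B_\varepsilon)'=O(r^{1+\mu-\nu})=O(1)$, and there are numbers $\beta_\varepsilon$ with
\[
|r^{-\nu}B_\varepsilon(r)-\beta_\varepsilon|\le Cr,\qquad 0<r\le1,
\]
where $C$ does not depend on $\varepsilon$. Since $B_\varepsilon\to B_0$ pointwise, $\beta_\varepsilon\to\beta_0=\int\psi b\ne0$.

Suppose now that $v_\varepsilon\in C_tH^{1+\nu}$, and put $V=\int\psi v_\varepsilon\,dt\in H^{1+\nu}$. This space embeds in $C^\nu$, and smooth functions are dense in it. So $V$ differs from its Taylor polynomial of degree $n$ by $o(r^\nu)$. That polynomial is zero, so $\beta_\varepsilon=0$. For small $\varepsilon$ this is a contradiction. \qed

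\medskip\noindent
\textit{Proof of \textup{(b)}.} Take $s=4$. The function $(u_\varepsilon-U_\varepsilon)/\varepsilon$ is bounded in $C_tH^4$. It has initial value $\varphi$, zero boundary values, and forcing $O(\varepsilon^{\alpha-1})$ in $L^1_tL^2_x$. So it converges to $v_0$ in $C_tL^2_x$ and, by interpolation, in $C_tC^2(\overline\Omega)$. Here $\nu=2$, and $\p_{x_1}\p_{x_2}v_0(0,t)$ is a nonzero constant multiple of $b(t)$. Likewise, $U_\varepsilon(0,t)/\varepsilon\to(1+4it)^{-1}$. Fix $t\in(0,T)$ with $b(t)\ne0$. For small $\varepsilon$, writing $U=U_\varepsilon$ and $v=u_\varepsilon-U$, we have
\begin{equation}\label{nz}
c:=\p_{x_1}\p_{x_2}v(0,t)\ne0,\qquad U(0,t)\ne0.
\end{equation}

Suppose that $u_\varepsilon\in C_tH^7$. Then $v_t\in C_tH^5$ and
\[
iv_t+\Delta v=F:=f(U+v)-f(U)\in C_tH^7\subset C_tC^5(\overline\Omega).
\]
The functions $v$, $v_t$ and $F$ vanish on $\Gamma$, and so does $\Delta v$. It follows that $\p_{x_2}^2v=0$ on $\Gamma_1$ and $\p_{x_1}^2v=0$ on $\Gamma_2$. Consider the identity
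\[
\p_{x_1}^2\p_{x_2}^2F=i\p_{x_1}^2\p_{x_2}^2v_t+\p_{x_1}^4\p_{x_2}^2v+\p_{x_1}^2\p_{x_2}^4v.
\]
Each term on the right lies in $H^1$ and vanishes on an edge: the first two on $\Gamma_1$, the third on $\Gamma_2$. By Poincar\'e's inequality in $\theta$, we get $r^{-1}\p_{x_1}^2\p_{x_2}^2F\in L^2(\Omega)$. Since $\p_{x_1}^2\p_{x_2}^2F$ is continuous,
\begin{equation}\label{F22}
\p_{x_1}^2\p_{x_2}^2F(0,t)=0.
\end{equation}

The same boundary identities give $v=cx_1x_2+c'x_1^3x_2+c''x_1x_2^3+O(r^5)$. Also,
\[
F=Df(U)v+\tfrac12D^2f(U)[v,v]+O(r^6).
\]
Since $U$ is even in $x_1$, the first term contains no monomial $x_1^2x_2^2$. So \eqref{F22} says that $D^2f(U(0,t))[c,c]=0$.

However, $D^2f(z)[c,c]\ne0$ whenever $z$ and $c$ are nonzero. The identity $f(zz')=|z|^{\alpha-1}zf(z')$ reduces this to $z=1$, where
\[
\operatorname{Re}D^2f(1)[c,c]=\lambda(\alpha-1)\big(\alpha(\operatorname{Re}c)^2+(\operatorname{Im}c)^2\big).
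\]
This contradicts \eqref{nz}. \qed

\appendix

\section{Elliptic regularity on sectors}\label{ell-s}

We use the classical shift theorem, in the following form.

\smallskip
\emph{Let $\frac12<\rho<1+\frac\pi\omega$ and $\rho\notin\{1,\frac32\}$. Then $z\mapsto((1-\Delta)z,z|_{\Gamma_1},z|_{\Gamma_2})$ is an isomorphism from $H^\rho(\Omega)$ onto the space of triples $(F,\gamma_1,\gamma_2)\in H^{\rho-2}(\Omega)\times H^{\rho-1/2}(\R_+)^2$, subject to $\gamma_1(0)=\gamma_2(0)$ if $\rho>1$.}
\smallskip

For zero boundary values and $\rho>1$, this is the corner regularity theorem of \cite{d} (see also \cite{g,mr}), combined with the half-plane theory away from the vertex. The range $\frac12<\rho<1$ follows by duality. Nonzero boundary values are lifted by the trace theorem for polygons \cite{asv,g}. In particular, $\D\subset H^\rho(\Omega)$ for some $\rho>\frac32$.

We call $z\in L^2(\Omega)$ a \emph{weak solution} of $\Delta z=F$, $z|_\Gamma=\gamma$, if $\int z\Delta\varphi=\int F\varphi+\int_\Gamma\gamma\,\p_{\mathbf n}\varphi$ for all $\varphi\in\D$.

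\begin{lemma}\label{ell}
Let $\rho$ be as above and $\rho_+=\max\{\rho-2,0\}$. Let $z$ be a weak solution with $z,F\in H^{\rho_+}(\Omega)$ and $\gamma_j\in H^{\rho-1/2}(\R_+)$. If $\rho>1$, assume $\gamma_1(0)=\gamma_2(0)$. Then $z\in H^\rho(\Omega)$, its trace is $\gamma$, and
\begin{equation}\label{ell-e}
\no z_{H^\rho}\lesssim\no z_{H^{\rho_+}}+\no F_{H^{\rho_+}}+\no\gamma_{H^{\rho-1/2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z'\in H^\rho$ solve $(1-\Delta)z'=z-F$ with trace $\gamma$. Green's formula holds for $z'$ and $\varphi\in\D$ by approximating $z'$ with smooth functions, since $\D\subset H_0^{2-\rho'}$ for $\frac12<\rho'<1$. So $z-z'$ is orthogonal to $(1-\Delta)\D=L^2$, and $z=z'$.
\end{proof}

For $Z\in H^1(\Omega)$, integration along circular arcs gives
\begin{equation}\label{jump}
\int_0^\infty\big|Z|_{\Gamma_1}-Z|_{\Gamma_2}\big|^2\frac{dr}r\le\omega\no{\nabla Z}_{L^2}^2.
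\end{equation}
On the quarter-plane, the classical reflection argument extends the shift theorem beyond $\rho=3$ (compare \cite{g,hk}). We include the version that we need.

\begin{lemma}\label{quad}
Let $\omega=\frac\pi2$ and $3\le\rho<7$. Let $z$ be a weak solution with $z,F\in H^{\rho-2}(\Omega)$ and $\gamma_j\in H^{\rho-1/2}(\R_+)$. Put $n_j=F|_{\Gamma_j}-\gamma_j''$ and
\[
C_0=\gamma_1-\gamma_2,\qquad C_1=\gamma_1''-n_2,\qquad C_2=n_1''-n_2''.
\]
Then \eqref{ell-e} holds after adding $\sum_{2l+1\le\rho}\no{C_l}_{L^2((0,1),dr/r)}$ to its right side.
\end{lemma}

\begin{proof}
Let $K$ be the enlarged right side. Extend $z-F$ to the half-plane $x_2>0$ and $\gamma_1$ to $\R$. Solve $(1-\Delta)V=z-F$ on that half-plane with boundary value $\gamma_1$, so that $\no V_{H^\rho}\lesssim K$. The functions $C_l$ associated with $V|_\Omega$ are the differences of the two traces of $V$, $\p_{x_1}^2V$ and $\p_{x_1}^2\p_{x_2}^2V$. They are controlled by \eqref{jump}.

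The function $z-V$ solves $(1-\Delta)(z-V)=0$. Its boundary values are $0$ on $\Gamma_1$ and some $\gamma\in H^{\rho-1/2}(\R_+)$ on $\Gamma_2$. The associated functions $C_l$ are $-\gamma$, $\gamma''-\gamma$ and $\gamma^{(4)}-\gamma''$. By linearity,
\[
\no{\gamma^{(2l)}}_{L^2((0,1),dr/r)}\lesssim K\qquad\text{for }2l+1\le\rho.
\]
These are exactly the conditions under which the odd extension of $\gamma$ lies in $H^{\rho-1/2}(\R)$, with norm $\lesssim K$ \cite[Chapter 1, \S11]{lm}. Solve the homogeneous equation on the half-plane $x_1>0$ with this odd boundary value. The solution lies in $H^\rho$ and vanishes on $\Gamma_1$. By the uniqueness argument of Lemma \ref{ell}, it equals $z-V$ on $\Omega$.
\end{proof}

\section{Properties of the boundary data spaces}\label{x-s}

We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$. For dyadic $M\ge1$, considering separately the cases $|\xi|\lesssim M$ and $|\xi|\gg M$, we find
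\begin{equation}\label{block}
\int_{1+|\tau|\simeq M^2}\Lambda_s(\xi,\tau)^{-1}d\tau\lesssim M^2(M+|\xi|)^{-1-2s}.
\end{equation}

\begin{lemma}\label{basic}
Let $s\geq0$. The derivatives $\p_r:\X^{s+1}\to\X^s$ and $\p_t:\X^{s+2}\to\X^s$ are bounded. The space $\X^s$ embeds in $C_b(\R_r;L^2_t)$ if $s>0$, in $C_b(\R_t;H_r^{s-1/2})$ if $s>\frac12$, and in some H\"older space $C^\epsilon(\R^2)$ if $s>1$. Moreover, $\no{(e^{it\Delta}\phi)|_{\Gamma_j}}_{\X^s_+}\lesssim\no\phi_{H^s(\R^2)}$.
\end{lemma}

\begin{proof}
The first assertion is clear from \eqref{xs}. The embeddings follow from the Cauchy--Schwarz inequality and the three bounds
\[
\sup_\tau\int\frac{d\xi}{\Lambda_s}<\infty,\qquad\int\frac{d\tau}{\Lambda_s}\lesssim\langle\xi\rangle^{1-2s},\qquad\iint\frac{d\xi d\tau}{\Lambda_{s-\epsilon}}<\infty,
\]
valid for $s>0$, $s>\frac12$ and $s-\epsilon>1$, respectively. For the first, split at $\xi^2=2(1+|\tau|)$ and rescale. The other two follow from \eqref{block}. The trace estimate is known \cite{a,hm}. It follows by taking the Fourier transform along the edge and applying the one-dimensional smoothing estimate of \cite{kpv}.
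\end{proof}

\begin{lemma}\label{zero}
Let $0\le s<2$ and $g\in\X^s_+$. Assume $g(\cdot,0)=0$ if $s>\frac12$. If $s=\frac12$, assume that $I=(\int_0^1\no{g(t)}_{L^2}^2\frac{dt}t)^{1/2}$ is finite, and otherwise put $I=0$. Then $g$ has an extension in $\X^s$ that vanishes for $t<0$, depends linearly on $g$, and has norm at most $C(\no g_{\X^s_+}+I)$.
\end{lemma}

\begin{proof}
Put $b=\frac{2s+1}4$ and $\mathcal P=H^b_tL^2_r\cap L^2_tH^{2b}_r\subset\X^s$. Let $G$ be the extension of $g$ of least norm, and let $G'$ be its part with Fourier support in $|\tau|\le2\langle\xi\rangle^2$. Then $G-G'\in\mathcal P$. By \eqref{block}, $\psi=G'(\cdot,0)$ lies in $H^{s-1/2}$.

Fix $\chi$ with $\chi(0)=1$ and $\what\chi\in C_c^\infty(-1,1)$. The function $\Psi$ with spatial Fourier transform $\what\psi(\xi)\chi(\langle\xi\rangle^2t)$ lies in $\mathcal P$. Thus $G=G^\flat+G^\sharp$, where $G^\sharp\in\mathcal P$, while $G^\flat=G'-\Psi$ vanishes at $t=0$ and has Fourier support in $|\tau|\le2\langle\xi\rangle^2$.

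For fixed $\xi$, let $y(t)$ be $e^{it\xi^2}$ times the spatial Fourier transform of $G^\flat$. Then $y(0)=0$, and the frequencies of $y$ are $O(\langle\xi\rangle^2)$. Hence
\[
\no{\one_{t>0}y}_{H^{b'}}\lesssim\no y_{H^{b'}}\lesssim\langle\xi\rangle^{2b'-\frac12}\no y_{H^{1/4}}\qquad\text{for }b'=\tfrac14,\tfrac54.
\]
By interpolation, the bound between the outer terms also holds for $b'=b$. Integrating in $\xi$, we get $\one_{t>0}G^\flat\in\X^s$. If $s=\frac12$, this implies $\int_0^\infty\no{G^\flat(t)}_{L^2}^2\frac{dt}t<\infty$.

It follows that $G^\sharp|_{r>0}$ satisfies the same condition at $t=0$ as $g$. Extend it to $r<0$ by a higher-order reflection in $r$. The resulting function $H\in\mathcal P$ satisfies that condition on the whole line. By the theory of extension by zero in $H^b(\R;L^2)$, $b<\frac32$ \cite[Chapter 1, \S11]{lm}, we have $\one_{t>0}H\in\mathcal P$. The required extension is $\one_{t>0}(G^\flat+H)$. Each step is linear and obeys the stated bound.
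\end{proof}

\begin{lemma}\label{dyad}
Let $0<s<2$ and $G\in\X^s$, and let $G_N=K_N*G$ with $K_N$ as in \eqref{KN}. Then there is a sequence with $\no{(c_N)}_{\ell^2}\lesssim\no G_{\X^s}$ such that
\[
\sup_t\big\|\langle\xi/N\rangle^{s+\frac12}\what{G_N(t)}(\xi)\big\|_{L^2_\xi}\le c_NN^{\frac12-s}.
\]
The same holds with $K_N(-t)$ in place of $K_N(t)$.
\end{lemma}

\begin{proof}
For $1+|\tau|\simeq M^2$, we have $|\what K_N(\tau)|\lesssim\min\{(M/N)^2,(N/M)^4\}$. Summing \eqref{block} over $M$ and using $s<2$, we get
\[
\int|\what K_N|^{\frac32}\Lambda_s^{-1}d\tau\lesssim N^2(N+|\xi|)^{-1-2s}.
\]
The Cauchy--Schwarz inequality in $\tau$ gives the claim with $c_N^2=C\iint|\what K_N|^{1/2}\Lambda_s|\what G|^2$. Finally, $\sum_N|\what K_N|^{1/2}\lesssim1$.
\end{proof}

\begin{lemma}\label{hardy}
Let $L\in\X^1$, and suppose that $c=L(0,\cdot)\in C^\epsilon([0,1])$ for some $\epsilon\in(0,1)$. Then $L(r,t)-c(t)$ belongs to $C([0,1];L^2((0,1),\frac{dr}r))$, with norm at most $C(\no L_{\X^1}+\no c_{C^\epsilon})$.
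\end{lemma}

\begin{proof}
Let $t\in[\frac12,1]$. For $t\le\frac12$, use $K_N(-t)$ instead. With $L_N=K_N*L$, we have
\[
L(r,t)-c(t)=\sum_N\big(L_N(r,t)-\one_{r<1/N}L_N(0,t)\big)-\sum_N\one_{r\ge1/N}L_N(0,t).
\]
Lemma \ref{dyad} gives $\no{L_N(t)}_{L^2}\lesssim c_NN^{-1/2}$ and $\no{\p_rL_N(t)}_{L^2}\lesssim c_NN^{1/2}$. So, on a dyadic interval $r\simeq R$, the $N$th term of the first sum has $L^2(\frac{dr}r)$ norm at most
\[
Cc_N\min\{RN,(RN)^{-1}\}^{\frac12}.
\]
By Schur's test, the first sum converges in $L^2((0,1),\frac{dr}r)$, uniformly in $t$.

For $N\ge2$, we have $|L_N(0,t)|=|K_N*c(t)|\lesssim N^{-2\epsilon}\no c_{C^\epsilon}$. So the terms of the second sum have norms $O(N^{-2\epsilon}\sqrt{\log N})$, and it converges uniformly as well. Every term is continuous in $t$, which completes the proof.
\end{proof}

\end{document}
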